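\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\pd}{p.d.}
\DeclareMathOperator{\injd}{i.d.}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[$\Sigma$-pure-injective cotilting modules and coherence]{$\Sigma$-pure-injective cotilting modules and coherence}
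\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary: 16D90; 16E30; 16P70. Secondary: 13E05; 16G10; 18G80.
\protect\newline Key words: cotilting modules, tilting modules, $\Sigma$-pure-injective modules, coherent rings.}

\begin{abstract}
Colpi, Mantese and Tonolo asked whether a ring with a $\Sigma$-pure-injective $n$-cotilting module must be coherent. We prove that such a ring is $n$-coherent, and noetherian if it is commutative. It need not be $(n-1)$-coherent, so the answer is negative for every $n\geq 2$. We also prove the corresponding sharp bound for tilting modules over artin algebras: $\Sigma$-pure-injective $n$-tilting modules which are not product complete exist exactly for $n\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}

A ring is right noetherian if and only if it has a $\Sigma$-pure-injective injective cogenerator. Injective cogenerators are the cotilting modules of injective dimension zero, and it is natural to ask how much of this theorem survives in higher dimension.

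All cotilting modules are pure-injective, by results of Bazzoni~\cite{B} in dimension one and of \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{S1} in general. Moreover, a cotilting module is an injective cogenerator of the heart of a $t$-structure in the derived category, and this heart is a Grothendieck category~\cite{S2}. Thus $\Sigma$-pure-injectivity is a noetherian condition on the heart, and the difficulty is to carry it back to the ring.

Colpi, Mantese and Tonolo~\cite{CMT} did this in dimension one. They proved that a ring with a $\Sigma$-pure-injective $1$-cotilting right module is right coherent. They deduced that the endomorphism ring of a classical $1$-tilting module over a right noetherian ring is right coherent, and they asked \cite[Problem~3.5]{CMT} whether a $\Sigma$-pure-injective $n$-cotilting module forces coherence for arbitrary $n$.

We solve this problem by determining the exact amount of coherence which is forced. Following Costa~\cite{Cos}, a ring is right $n$-coherent if its right modules of type $FP_n$ are of type $FP_\infty$. For $n=0$ and $n=1$ these are the right noetherian and the right coherent rings. Theorem~\ref{T:coherent} shows that a ring with a $\Sigma$-pure-injective $n$-cotilting right module is right $n$-coherent. By Theorem~\ref{T:examples} the integer $n$ cannot be lowered, even for endomorphism rings of classical $n$-tilting modules over right artinian rings. Hence both results of~\cite{CMT} fail for every $n\geq 2$.

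The counterexamples are triangular matrix rings, and noncommutativity is essential. In Theorem~\ref{T:commutative} we prove that a commutative ring with a $\Sigma$-pure-injective cotilting module, of any dimension, is noetherian.

A similar threshold appears for tilting modules. Product complete modules are $\Sigma$-pure-injective (see~\cite{KS}, and~\cite{HM} for their role in tilting theory), and the converse is known for $1$-tilting modules over artin algebras (compare~\cite{AST}). Theorem~\ref{T:tilting} states that if $T$ is a $\Sigma$-pure-injective $n$-tilting module over an artin algebra, then the products of copies of $T$ have $\Add T$-resolutions of length at most $n-1$, and that this length is attained. In particular, there is a finite dimensional algebra with a $\Sigma$-pure-injective $2$-tilting module which is not product complete.

\section{Preliminaries}

Rings are associative and unital, and modules are right modules unless we say otherwise. We write $\D(R)$ for the unbounded derived category of a ring $R$, and $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ for the character dual of $M$. We regard $R^+$ as a right module; it is an injective cogenerator.

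The class of direct summands of direct sums of copies of $M$ is denoted by $\Add M$, and $\Prod M$ is defined in the same way with direct products. We put
\begin{align*}
M^\perp&=\{X\mid \Ext^i_R(M,X)=0 \text{ for all } i\geq1\},\\
{}^\perp M&=\{X\mid \Ext^i_R(X,M)=0 \text{ for all } i\geq1\}.
\end{align*}

\begin{Def}[\cite{AC}]
A module $C$ is \emph{$n$-cotilting} if
\begin{enumerate}
\item[(C1)] $\injd C\leq n$;
\item[(C2)] $C^I\in{}^\perp C$ for every set $I$;
\item[(C3)] some injective cogenerator $W$ has a resolution
\[0\to C_n\to\dots\to C_0\to W\to0\]
with terms in $\Prod C$.
\end{enumerate}
A module $T$ is \emph{$n$-tilting} if
\begin{enumerate}
\item[(T1)] $\pd T\leq n$;
\item[(T2)] $T^{(I)}\in T^\perp$ for every set $I$;
\item[(T3)] $R$ has a coresolution $0\to R\to T_0\to\dots\to T_n\to0$ with terms in $\Add T$.
\end{enumerate}
\end{Def}

\begin{Def}
A module is \emph{of type $FP_n$} if it has a projective resolution whose terms $P_0,\dots,P_n$ are finitely generated. It is \emph{of type $FP_\infty$} if all the terms can be chosen finitely generated. A ring is \emph{right $n$-coherent} if every right module of type $FP_n$ is of type $FP_\infty$.

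A complex is \emph{pseudo-coherent} if it is isomorphic in $\D(R)$ to a bounded above complex of finitely generated free modules. For a module this is the same as being of type $FP_\infty$. A tilting module of type $FP_\infty$ is called \emph{classical}.
\end{Def}

\begin{Def}
A module $M$ is \emph{$\Sigma$-pure-injective} if $M^{(I)}$ is pure-injective for every set $I$. It is \emph{product complete} if $\Prod M\subseteq \Add M$.
\end{Def}

Take a finite homogeneous system of $R$-linear equations in $m+l$ unknowns, and project its set of solutions in $M^{m+l}$ to $M^m$. The subgroups $\varphi(M)\subseteq M^m$ obtained in this way are the \emph{pp-subgroups}. They are submodules over $\End_R(M)$.

We will use the following known results.

\begin{itemize}
\item (Zimmermann, Gruson and Jensen; see \cite[Section~4.4]{P}.) A module $M$ is $\Sigma$-pure-injective if and only if the pp-subgroups of $M$ satisfy the descending chain condition. In that case so do the pp-subgroups of $M^m$, for every $m$.

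\item (\cite[Sections~3.4 and~4.4]{P}.) If $M$ is $\Sigma$-pure-injective, then $\Prod M$ is the definable class generated by $M$. In particular, it is closed under direct sums and under $N\mapsto N^{++}$.

\item (See \cite{GT}.) A pure-injective module $N$ is a direct summand of $N^{++}$, and ${}^\perp N$ contains the flat modules.

\item (\cite{AC}; see also \cite[Chapter~13]{GT}.) If $T$ is an $n$-tilting module and $X\in T^\perp$, then there is an exact sequence $0\to X'\to T^{(J)}\to X\to0$ with $X'\in T^\perp$.

\item (\cite[Chapter~15]{GT}.) The character dual of an $n$-tilting left module is an $n$-cotilting right module.

\item (Miyashita~\cite{M}.) If $T_S$ is a classical $n$-tilting module and $R=\End(T_S)$, then ${}_RT$ is a classical $n$-tilting module and $S\cong\End({}_RT)$. The same holds with the sides exchanged.
\end{itemize}

\section{Cotilting modules and $n$-coherent rings}

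For a complex $Y$ and a module $N$ there is a natural morphism of complexes of abelian groups
\[\theta_{Y,N}\colon Y\Lotimes_RN^+\longrightarrow \RHom_R(Y,N)^+ .\]
If $Y$ is represented by a $K$-projective complex of projective modules, it sends $y\otimes\xi$ to the character $\phi\mapsto\pm\xi(\phi(y))$. It is invertible when $Y$ is perfect. We also recall that $L\otimes_RN^+\to\Hom_R(L,N)^+$ is bijective for every finitely presented module $L$.

\begin{Not}\label{N:notation}
In this section and in Section~\ref{S:commutative}, $C$ is a $\Sigma$-pure-injective $n$-cotilting right $R$-module, and
\[\E=\{Y\in\D(R)\mid \theta_{Y,N}\text{ is invertible for every } N\in\Prod C\}.\]
This is a thick subcategory of $\D(R)$ containing the perfect complexes.
\end{Not}

Part (2) of the next lemma rests on a variant of Lenzing's criterion~\cite{L} for finite generation.

\begin{Lem}\label{L:pseudo}
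With Notation~\ref{N:notation} we have:
\begin{enumerate}
\item[(1)] For every set $I$, the module $(R^+)^{(I)}$ is a direct summand of a module which has a finite resolution with terms in $\Prod C$.
\item[(2)] Every bounded above complex in $\E$ is pseudo-coherent.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The module $R^+$ is a direct summand of a product $W^J$. Apply the exact functor $((-)^J)^{(I)}$ to the sequence in (C3), and use that $\Prod C$ is closed under direct sums.

(2) Let $Y\in\E$. The modules $N$ for which $\theta_{Y,N}$ is invertible form a class closed under direct summands and cokernels of monomorphisms. By (1), this class contains every $(R^+)^{(I)}$.

We claim that if $H^i(Y)=0$ for $i>j$, then $H=H^j(Y)$ is finitely generated. We may assume $j=0$. Put $N=(R^+)^{(H)}$. In degree zero, $\theta_{Y,N}$ gives a bijection
\[H\otimes_RN^+\longrightarrow\Hom_R(H,N)^+ .\]
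The group $\Hom_R(H,N)$ contains $\Hom_R(H,R^+)^{(H)}=(H^+)^{(H)}$. Let $\eta$ be a character of $\Hom_R(H,N)$ which extends
\[(\chi_h)_{h\in H}\longmapsto\sum_{h\in H}\chi_h(h).\]
Then $\eta$ is the image of a finite sum $\sum_i h_i\otimes\xi_i$. Hence $\eta(\phi)=0$ whenever $\phi$ vanishes on the submodule $H'=\sum_i h_iR$. Suppose that $h\in H\setminus H'$, and choose $\chi\in H^+$ with $\chi(H')=0$ and $\chi(h)\neq0$. Placing $\chi$ in the component of index $h$, we get a homomorphism $\phi\colon H\to N$ with $\phi(H')=0$ and $\eta(\phi)\neq0$. This is impossible, so $H=H'$.

Now let $Y\in\E$ be bounded above. Suppose we have a chain map $F\to Y$, where $F$ is a bounded complex of finitely generated free modules concentrated in degrees $>j$, whose cone has no cohomology in degrees $>j$. For large $j$ we can take $F=0$. The cone belongs to $\E$, so its $j$-th cohomology is finitely generated by the claim. We kill it by adding a finitely generated free module to $F$ in degree $j$. This reproduces the same situation with $j-1$ in place of $j$. The union of the complexes obtained by repeating this step is the required resolution of $Y$.
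\end{proof}

\begin{Thm}\label{T:coherent}
Let $R$ be a ring with a $\Sigma$-pure-injective $n$-cotilting right module $C$. Then:
\begin{enumerate}
\item[(1)] Every finitely generated module in ${}^\perp C$ is of type $FP_\infty$.
\item[(2)] The ring $R$ is right $n$-coherent.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $L=R^m/K$ belong to ${}^\perp C$. By Lemma~\ref{L:pseudo} it suffices to prove that $L\in\E$. Let $N\in\Prod C$. Since also $N^{++}\in\Prod C$, for $i\geq1$ we have
\[\Ext^i_R(L,N)=0,\qquad \Tor_i^R(L,N^+)^+\cong\Ext^i_R(L,N^{++})=0 .\]
So only degree zero has to be considered.

For a finitely generated submodule $K'\subseteq K$, the group $\Hom_R(R^m/K',C)$ is a pp-subgroup of $C^m$. These subgroups form a downward directed family with intersection $\Hom_R(L,C)$. By the descending chain condition, one of them equals the intersection. Thus there are a finitely presented module $L'$ and an epimorphism $L'\to L$ which $\Hom_R(-,C)$ turns into an isomorphism.

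The same is then true of $\Hom_R(-,N)$ and $\Hom_R(-,N^{++})$. The second statement means that $L'\otimes_RN^+\to L\otimes_RN^+$ is bijective. Therefore
\[L\otimes_RN^+\cong L'\otimes_RN^+\cong\Hom_R(L',N)^+\cong\Hom_R(L,N)^+ ,\]
and by naturality the composite is $H^0(\theta_{L,N})$.

(2) A module of type $FP_n$ has a finitely generated $n$-th syzygy, taken in a resolution whose preceding terms are finitely generated. This syzygy lies in ${}^\perp C$ by (C1), so it is of type $FP_\infty$ by (1).
\end{proof}

\begin{Cor}\label{C:classical}
Let $T$ be a classical $n$-tilting module over a right noetherian ring $S$. Then $R=\End(T_S)$ is right $n$-coherent.
\end{Cor}

\begin{proof}
Since ${}_RT$ is $n$-tilting, $C=T^+\cong\Hom_S(T,S^+)$ is an $n$-cotilting right $R$-module. As $T_S$ is finitely generated, $C^{(I)}\cong\Hom_S(T,(S^+)^{(I)})$. The module $(S^+)^{(I)}$ is injective, hence a direct summand of $(S^+)^I$. So $C^{(I)}$ is a direct summand of the pure-injective module $C^I$, and Theorem~\ref{T:coherent} applies.
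\end{proof}

\begin{Rem}
For $n=0$, Theorem~\ref{T:coherent} is the statement about noetherian rings recalled in the Introduction. For $n=1$, the theorem and its corollary give the two results of Colpi, Mantese and Tonolo.
\end{Rem}

\section{Non-coherent rings with $\Sigma$-pure-injective cotilting modules}

Let $F\subseteq K$ be division rings and let $n\geq1$. Put $D_1=\dots=D_n=K$ and $D_{n+1}=F$. We denote by $R_n(K,F)$ the ring of bidiagonal $(n+1)\times(n+1)$ matrices
\[
\begin{pmatrix}
K&K&&\\
&\ddots&\ddots&\\
&&K&K\\
&&&F
\end{pmatrix},
\]
in which the product of any two entries above the diagonal is declared to be zero. It is a semiprimary ring whose radical has square zero. Let $e_1,\dots,e_{n+1}$ be its diagonal idempotents.

\begin{Prop}\label{P:ring}
Let $R=R_n(K,F)$.
\begin{enumerate}
\item[(1)] $R$ is left artinian of global dimension $n$.
\item[(2)] $R_R$ is a $\Sigma$-pure-injective $n$-cotilting module.
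\item[(3)] If $K_F$ is infinite dimensional, then $R$ is not right $(n-1)$-coherent.
\item[(4)] If ${}_FK$ is finite dimensional, then $R$ is the endomorphism ring of a classical $n$-tilting module over a right artinian ring.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Each left module $Re_j$ has length at most two. Let $S_j$ be the top of $e_jR$. The radical of $e_jR$ is $S_{j+1}$ for $j<n$. The radical of $e_nR$ is $(e_{n+1}R)^{(\lambda)}$, where $\lambda=\dim K_F$, and $e_{n+1}R$ is simple. Thus $S_1$ has the minimal projective resolution
\[\text{(a)}\qquad 0\to(e_{n+1}R)^{(\lambda)}\to e_nR\to\dots\to e_1R\to S_1\to0,\]
and in the same way $\pd S_j=n+1-j$. Over a semiprimary ring, both global dimensions equal the largest projective dimension of a simple right module.

(2) The pp-subgroups of $R_R$ are left ideals, so they satisfy the descending chain condition. Hence $R_R$ is $\Sigma$-pure-injective, and all projective modules belong to $\Prod R$. Now (C1) and (C3) follow from (1). Since $R$ is right perfect and left coherent, the right modules $R^I$ are projective by Chase's theorem~\cite{Ch}. This gives (C2).

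(3) If $\lambda$ is infinite, then (a) and Schanuel's lemma show that $S_1$ is of type $FP_{n-1}$ and not of type $FP_n$.

(4) Consider the left modules $E_j=\Hom_{D_j}(e_jR,D_j)$. Since
\[\Hom_R(Y,E_j)\cong\Hom_{D_j}(e_jY,D_j)\]
for every left module $Y$, their direct sum $T$ is an injective cogenerator. The module $E_{n+1}$ is simple. For $j\leq n$, the module $E_j$ has a simple submodule with quotient $K$, on which $D_{j+1}$ acts by left multiplication. So the hypothesis implies that ${}_RT$ has finite length.

It follows that injective envelopes of finitely generated left modules are finitely generated. By (1), ${}_RT$ has projective dimension at most $n$, and ${}_RR$ has a coresolution of length at most $n$ by summands of finite sums of copies of $T$. Direct sums of injective left modules are injective, so ${}_RT$ is a classical $n$-tilting module.

The ring $S=\End({}_RT)$ of endomorphisms of a finitely generated injective cogenerator over a left artinian ring is right artinian, by the theorem of Azumaya and Morita \cite[Section~30]{AF}. By Miyashita's theorem, $T_S$ is a classical $n$-tilting module with endomorphism ring $R$.
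\end{proof}

\begin{Thm}\label{T:examples}
For every $n\geq1$ there is a ring $R$ such that:
\begin{enumerate}
\item[(1)] $R$ has a $\Sigma$-pure-injective $n$-cotilting right module;
\item[(2)] $R$ is the endomorphism ring of a classical $n$-tilting module over a right artinian ring;
\item[(3)] $R$ is not right $(n-1)$-coherent.
\end{enumerate}
In particular, for $n\geq2$ the ring $R$ is not right coherent.
\end{Thm}

\begin{proof}
By Cohn's solution of Artin's problem \cite[Section~5.9]{Cn}, there are division rings $F\subseteq K$ with ${}_FK$ finite dimensional and $K_F$ infinite dimensional. Apply Proposition~\ref{P:ring} to $R_n(K,F)$.
\end{proof}

\begin{Rem}
Cohn's division rings are needed only for (2). For (1) and (3) any infinite extension of commutative fields will do. Moreover, for $n\geq2$ the ring $R\times R^{\mathrm{op}}$ is coherent on neither side. It still has a $\Sigma$-pure-injective $n$-cotilting right module, since $R^{\mathrm{op}}$ is right noetherian.
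\end{Rem}

\section{Commutative rings}\label{S:commutative}

We keep Notation~\ref{N:notation}, and we begin with some facts about the cotilting $t$-structure.

\begin{itemize}
\item (\cite[Section~4]{S2}.) The classes
\begin{align*}
\D_C^{\leq0}&=\{Y\mid\Hom_{\D(R)}(Y,C[i])=0\text{ for all }i<0\},\\
\D_C^{\geq0}&=\{Y\mid\Hom_{\D(R)}(Y,C[i])=0\text{ for all }i>0\}
\end{align*}
form a $t$-structure on $\D(R)$. We denote its heart by $\HH$ and its cohomology functors by $H^i_C\colon\D(R)\to\HH$.

\item Let $N\in\Prod C$. By the definition of the two classes, the functor $\Hom_{\D(R)}(-,N)$ is exact on $\HH$, and for every complex $Y$
\[\Hom_{\D(R)}(Y,N[i])\cong\Hom_{\D(R)}(H_C^{-i}(Y),N).\]

\item By Lemma~\ref{L:pseudo}(1), a complex $Y$ is zero if $\RHom_R(Y,C)$ is zero, and it has bounded cohomology if $\RHom_R(Y,C)$ has. Hence the objects of $\HH$ have bounded cohomology, and $\Hom_{\D(R)}(-,C)$ is faithful on $\HH$.
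\end{itemize}

\begin{Thm}\label{T:commutative}
A commutative ring has a $\Sigma$-pure-injective $n$-cotilting module for some $n$ if and only if it is noetherian.
\end{Thm}

The proof needs two lemmas. The first one does not use commutativity.

\begin{Lem}\label{L:truncation}
If $Y\in\E$, then $H^i_C(Y)\in\E$ for every $i$. The class $\E\cap\HH$ is closed under cokernels in $\HH$.
\end{Lem}

\begin{proof}
Let $N\in\Prod C$. The functor $\RHom_R(-,N)^+$ is $t$-exact for the cotilting $t$-structure on $\D(R)$ and the standard one on $\D(\mathbb Z)$. So is $-\Lotimes_RN^+$, because its character dual is $\RHom_R(-,N^{++})$ and $N^{++}\in\Prod C$. Therefore the morphism $\theta_{H^i_C(Y),N}$ is identified with $H^i(\theta_{Y,N})$. This proves the first assertion. The second follows, since the cokernel of a morphism of $\HH$ is obtained by applying $H^0_C$ to its cone.
\end{proof}

\begin{Lem}\label{L:prime}
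Let $R$ be commutative and let $\q$ be a prime ideal. There is an object $X\in\E\cap\HH$ such that $X_\q\neq0$ and every element of $\q$ acts on $X$ as the zero morphism.
\end{Lem}

\begin{proof}
Put $N=\Hom_R(R_\q,C)$. Since $R_\q$ is flat and $C$ is pure-injective, $N\cong\RHom_R(R_\q,C)$. Moreover, an epimorphism $R^{(J)}\to R_\q$ is pure, so $N$ is a direct summand of $C^J$. We have
\[\RHom_R(R/\q,N)\cong\RHom_R(R_\q/\q R_\q,C)\neq0 .\]
Fix $d$ with $\Ext^d_R(R/\q,N)\neq0$.

For a finite sequence $\mathbf x$ in $\q$, let $K(\mathbf x)$ be its Koszul complex and write
\[H^i(\mathbf x;M)=\Hom_{\D(R)}(K(\mathbf x),M[i]).\]
The complex $R/\q\otimes_RK(\mathbf x)$ has zero differential, so it has $R/\q$ as a direct summand. Thus $\RHom_R(R/\q,N)$ is a direct summand of
\[\RHom_R(R/\q,\RHom_R(K(\mathbf x),N)),\]
and consequently $H^i(\mathbf x;N)\neq0$ for some $i\leq d$. Choose $\mathbf x$ so that the least such $i$ is as large as possible, and call this integer $g$.

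Let $\mathbf y=(y_1,\dots,y_r)$ be another sequence in $\q$. The long exact sequences of Koszul cohomology show that $H^i(\mathbf x,\mathbf y;N)=0$ for $i<g$, and that $H^g(\mathbf x,\mathbf y;N)$ is the annihilator of $\mathbf y$ in $H^g(\mathbf x;N)$. By the choice of $\mathbf x$, this annihilator is nonzero.

Now write $H^g(\mathbf x;C)=Z/B$, where $Z,B\subseteq C^m$ are the groups of Koszul cocycles and coboundaries. The groups
\[Z_{\mathbf y}=\{z\in Z\mid y_jz\in B\text{ for all }j\}\]
are pp-subgroups of $C^m$. Choose $\mathbf y$ so that $Z_{\mathbf y}$ is minimal. Then $\q Z_{\mathbf y}\subseteq B$.

Put $Y=H^{-g}_C(K(\mathbf x))$, and let $X$ be the cokernel in $\HH$ of
\[(y_1,\dots,y_r)\colon Y^r\to Y .\]
By Lemma~\ref{L:truncation}, $X\in\E$. For $M\in\Prod C$, the module $\Hom_{\D(R)}(X,M)$ is the annihilator of $\mathbf y$ in $H^g(\mathbf x;M)$. For $M=C$ it is $Z_{\mathbf y}/B$, which is killed by $\q$. By faithfulness, $\q$ acts on $X$ as zero. For $M=N$ we obtain
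\[\Hom_{\D(R)}(X_\q,C)\cong\Hom_{\D(R)}(X,N)\neq0,\]
so $X_\q\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:commutative}]
Over a noetherian ring, an injective cogenerator is a $\Sigma$-pure-injective $0$-cotilting module.

Conversely, let $C$ be as in Notation~\ref{N:notation} and suppose that $R$ is not noetherian. We start as in the proof of Cohen's theorem~\cite{Co}. By Zorn's lemma there is an ideal $\p$ which is maximal among the ideals that are not finitely generated. Then $R/\p$ is a noetherian ring, and $R/\p\notin\E$ by Lemma~\ref{L:pseudo}. So we can choose an ideal $\q\supseteq\p$ which is maximal subject to $R/\q\notin\E$.

The ideal $\q$ is prime. Indeed, suppose that $ab\in\q$ with $a,b\notin\q$. Then both end terms of the exact sequence
\[0\to R/(\q:a)\to R/\q\to R/(\q+aR)\to0\]
belong to $\E$, and so does the middle one, a contradiction. Put $A=R/\q$, and take $X$ as in Lemma~\ref{L:prime}.

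Since $X\in\HH$, the complex $\RHom_R(X,X)$ has no cohomology in negative degrees. Hence the morphism $R\to\RHom_R(X,X)$ given by the identity of $X$ factors through the module $\End_{\D(R)}(X)$, and therefore through $A$. By adjunction we get a morphism
\[\rho\colon A\Lotimes_RX\to X\]
which is a retraction of the canonical morphism $\iota\colon X\to A\Lotimes_RX$.

As $X_\q\neq0$, there is a class $c\in H^j(X)$, for some $j$, with nonzero image in $H^j(X)_\q$. Viewing $c$ as a morphism $R[-j]\to X$, we set
\[u=\rho\circ(A\Lotimes_Rc)\colon A[-j]\to X .\]
Then $H^j(u)$ sends $1$ to $c$.

By Lemma~\ref{L:pseudo}, $X$ is represented by a bounded above complex $P$ of finitely generated free modules. Let $\kappa$ be the field of fractions of $A$. Since $\iota$ is a split monomorphism, the image of $c$ in
\[H^j(A\Lotimes_RX)_\q=H^j(P\otimes_R\kappa)\]
is nonzero. So there is a linear form on $P^j\otimes_R\kappa$ which vanishes on the coboundaries and does not vanish on a cocycle representing $c$. After clearing denominators, it defines a morphism $v\colon X\to A[-j]$ such that $f=H^j(v)(c)$ is a nonzero element of $A$.

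The composite $vu$ is multiplication by $f$. It factors through $X\in\E$, so it is zero in the quotient category $\D(R)/\E$. Its cone is a shift of $A/fA$, which lies in $\E$ by the maximality of $\q$, so it is also invertible in $\D(R)/\E$. Hence $A$ is zero in the quotient category. Since $\E$ is thick, $A\in\E$, contrary to the choice of $\q$.
\end{proof}

\section{Products of tilting modules}

An \emph{$\Add T$-resolution of length $r$} of a module $X$ is an exact sequence
\[0\to T_r\to\dots\to T_0\to X\to0\]
with all $T_i\in\Add T$; zero terms are allowed. Thus $T$ is product complete if and only if every module in $\Prod T$ has such a resolution of length zero.

\begin{Thm}\label{T:tilting}
Let $n\geq1$.
\begin{enumerate}
\item[(1)] If $T$ is a $\Sigma$-pure-injective $n$-tilting module over an artin algebra, then every module in $\Prod T$ has an $\Add T$-resolution of length $n-1$.
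\item[(2)] Let $n\geq2$ and let $k$ be a field. There are a finite dimensional $k$-algebra, a $\Sigma$-pure-injective $n$-tilting module $T$ over it, and a module in $\Prod T$ with no $\Add T$-resolution of length $n-2$. In particular, $T$ is not product complete.
\end{enumerate}
\end{Thm}

We first construct the module needed for (2). Write $\otimes$ for $\otimes_k$, and consider the Kronecker algebra
\[H=\begin{pmatrix}k&k+kx\\0&k\end{pmatrix}\subseteq G=M_2(k(x)).\]
Put $U=G/H$. As an $H$-module, $G$ is a direct sum of copies of the generic module and $U$ is a direct sum of Pr\"ufer modules. It is known that $G\oplus U$ is a $\Sigma$-pure-injective $1$-tilting $H$-module and that $\Hom_H(U,G)=0$ (see \cite{RR}, \cite{AS}).

Let $\Gamma$ be a finite dimensional algebra of global dimension $n-1$, for instance $R_{n-1}(k,k)$. Let $M$ be a finite dimensional $\Gamma$-module of projective dimension $n-1$, and let $D\Gamma=\Hom_k(\Gamma,k)$. Put $B=H\otimes\Gamma$ and
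\[\Lambda=\begin{pmatrix}k&H\otimes M\\0&B\end{pmatrix}.\]
A $\Lambda$-module is a pair $(V,Y)$, formed by a vector space and a $B$-module, together with a $B$-linear map $V\otimes H\otimes M\to Y$. We identify a $B$-module $Y$ with $(0,Y)$. Projective $B$-modules are projective over $\Lambda$, so
\[\Ext^i_\Lambda(X,(V,Y))\cong\Ext^i_B(X,Y)\]
for every $B$-module $X$.

We have $\Lambda_\Lambda=P_0\oplus B$, where $P_0=(k,H\otimes M)$. The inclusion $H\subseteq G$ defines a module $L=(k,G\otimes M)$ and an exact sequence
\[\text{(b)}\qquad 0\to P_0\to L\to U\otimes M\to0 .\]

We will also use the K\"unneth formula
\[\text{(c)}\qquad \Ext^m_B(X\otimes P,Y\otimes Q)\cong\bigoplus_{i+j=m}\Ext^i_H(X,Y)\otimes\Ext^j_\Gamma(P,Q).\]
It holds for arbitrary $H$-modules $X,Y$ and finite dimensional $\Gamma$-modules $P,Q$. To see this, tensor a projective resolution of $X$ with a resolution $P_\bullet$ of $P$ by finitely generated projective modules, and use that the spaces $\Hom_\Gamma(P_j,Q)$ are finite dimensional.

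\begin{Lem}\label{L:tilting}
The $\Lambda$-module
\[T=L\oplus(G\otimes\Gamma)\oplus(U\otimes D\Gamma)\]
is $n$-tilting and $\Sigma$-pure-injective.
\end{Lem}

\begin{proof}
For an $H$-module $X$ and a $\Gamma$-module $P$ we have $\pd(X\otimes P)\leq1+(n-1)$. Together with (b), this gives (T1).

For (T2), by (b) it suffices to show that $\Ext^m_B(X,Y)=0$ for $m\geq1$, where
\begin{align*}
X&\in\{G\otimes\Gamma,\ U\otimes D\Gamma,\ U\otimes M\},\\
Y&\in\{G^{(I)}\otimes M,\ G^{(I)}\otimes\Gamma,\ U^{(I)}\otimes D\Gamma\}.
\end{align*}
Since $G\oplus U$ is tilting, only the term with $i=0$ in (c) can be nonzero. If $X=G\otimes\Gamma$, this term vanishes because $\Gamma$ is projective. If $Y=U^{(I)}\otimes D\Gamma$, it vanishes because $D\Gamma$ is injective. In the remaining cases it vanishes because $\Hom_H(U,G^{(I)})=0$.

For (T3), let $P$ be a finite dimensional $\Gamma$-module. Tensoring its minimal injective coresolution with $U$, we obtain a coresolution of $U\otimes P$ of length at most $n-1$ with terms in $\Add T$. Splice the one for $P=M$ with (b), and the one for $P=\Gamma$ with
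\[0\to B\to G\otimes\Gamma\to U\otimes\Gamma\to0 .\]
The direct sum of the two resulting sequences is the required coresolution of $\Lambda$.

It remains to prove $\Sigma$-pure-injectivity. If $P$ is a $\Gamma$-module of dimension $d$, then $\Gamma$ acts on $X\otimes P\cong X^d$ by scalar matrices. So the pp-subgroups of $X\otimes P$ over $B$ are pp-subgroups of $X^d$ defined over $H$. Hence $G\otimes\Gamma$, $U\otimes D\Gamma$ and $L'=G\otimes M$ are $\Sigma$-pure-injective.

The submodule $L'$ has codimension one in $L$. Therefore the solutions in $L'$ of a finite linear system have finite codimension among its solutions in $L$, and $\varphi(L')$ has finite codimension in $\varphi(L)$ for every $\varphi$. Let $\varphi_1(L)\supseteq\varphi_2(L)\supseteq\cdots$ be a chain of pp-subgroups. Replacing $\varphi_i$ by the conjunction of $\varphi_1,\dots,\varphi_i$, we may assume that the groups $\varphi_i(L')$ also decrease. They are eventually equal to a fixed subspace. From then on the $\varphi_i(L)$ contain this subspace with finite codimension, so they are eventually constant too. Thus $L$ is $\Sigma$-pure-injective, and so is $T$.
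\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tilting}]
(1) Let $X\in\Prod T$. Then $X\in T^\perp$. Also $\pd X\leq n$, because products of projective modules over an artin algebra are projective.

We first show that $\Ext^n(X,N)=0$ for $N=T^{(J)}$. Since $N^{++}\in\Prod T\subseteq T^\perp$, we have $\Tor_n(T,N^+)=0$. The functor $\Tor_n(T,-)$ is left exact, so it vanishes on every finitely generated submodule $Z$ of $N^+$. As $\Tor_n(-,Z)$ commutes with products, $\Tor_n(X,Z)=0$. Passing to the direct limit gives $\Tor_n(X,N^+)=0$, that is, $\Ext^n(X,N^{++})=0$. Now $N$ is pure-injective, hence a direct summand of $N^{++}$, and the assertion follows.

Starting from $X_0=X$, choose exact sequences
\[0\to X_{i+1}\to T^{(J_i)}\to X_i\to0\qquad(i\geq0)\]
with all $X_i\in T^\perp$. The functor $\Ext^n(X,-)$ is right exact and $X_n$ is a quotient of $T^{(J_n)}$. By dimension shifting we get
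\[\Ext^1(X_{n-1},X_n)\cong\Ext^n(X,X_n)=0 .\]
Thus the sequence of index $n-1$ splits and $X_{n-1}\in\Add T$, which gives the resolution.

(2) Take $\Lambda$ and $T$ as in Lemma~\ref{L:tilting}. The natural map $k^\omega\otimes G\to G^\omega$ is a monomorphism of right $G$-modules. It is not surjective, because $G$ is infinite dimensional over $k$. The ring $G$ is semisimple, so
\[G^\omega=(k^\omega\otimes G)\oplus G'\]
for a nonzero $G$-module $G'$. The structure map of $L^\omega=(k^\omega,G^\omega\otimes M)$ takes its values in $k^\omega\otimes G\otimes M$. Hence $X=G'\otimes M$ is a direct summand of $L^\omega$, and $X\in\Prod T$.

By (c), the group $\Ext^{n-1}_\Lambda(X,G\otimes\Gamma)$ contains
\[\Hom_H(G',G)\otimes\Ext^{n-1}_\Gamma(M,\Gamma).\]
The first factor is nonzero because $G'$ is a nonzero $G$-module, and the second because $\pd M=n-1$. So $\Ext^{n-1}_\Lambda(X,T)\neq0$. By (T2), this group would vanish if $X$ had an $\Add T$-resolution of length $n-2$.
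\end{proof}

\begin{Rem}
For $n=2$ we may take for $\Gamma$ the algebra of upper triangular $2\times2$ matrices and for $M$ its simple non-projective module. The algebra $\Lambda$ then has dimension $17$ and five simple modules.
\end{Rem}

\end{document}
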